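\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$L^p$ improving bounds for averages along curves]{A short proof of the $L^p$ improving bounds for averages along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tao and Wright on the local $(L^p,L^q)$ mapping properties of averages along smooth curves. It requires no theory of Carnot--Carath\'eodory balls.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$. Let $\Sigma$ be a smooth $n$-dimensional Riemannian manifold with a base point $0$, let $M_1,M_2$ be smooth Riemannian manifolds of dimension $n-1$, and let $\pi_j:\Sigma\to M_j$ be smooth maps which are submersions near $0$. We work only near $0$.

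Informally, each point $y\in M_2$ determines a curve $\pi_1(\pi_2^{-1}(y))$ in $M_1$, possibly with cusps, and one asks how much integrability is gained by averaging over these curves. Formally, the averaging operator $R$ associated with a smooth cutoff $\eta$ on $\Sigma$ is given by
\begin{equation}\label{form}
\int_{M_2} (Rf_1) f_2 := \int_\Sigma f_1(\pi_1(x))\,f_2(\pi_2(x))\,\eta(x)\,dx .
\end{equation}

\begin{definition}
Let $1\le p_1<p_2'\le\infty$, where $1/p_2+1/p_2'=1$. We say that \emph{strong type $(p_1,p_2')$} holds if, for every $\eta$ supported in a small enough neighbourhood of $0$, the form \eqref{form} is bounded in absolute value by a constant times $\|f_1\|_{p_1}\|f_2\|_{p_2}$. We say that \emph{restricted weak type $(p_1,p_2')$} holds if this is true when $f_1,f_2$ are characteristic functions.
\end{definition}

The answer is expressed through smooth non-vanishing vector fields $X_1,X_2$ near $0$ with $D\pi_j(X_j)=0$. We do not assume that $X_1(0)$ and $X_2(0)$ are independent.

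\begin{definition}
A \emph{word} $w$ is a non-empty finite string of $1$s and $2$s, and $\deg(w)$ is the pair recording how often each letter occurs. The fields $X_w$ are given recursively by $X_{wj}:=[X_w,X_j]$. An $n$-tuple of words $I=(w_1,\dots,w_n)$ is \emph{spanning} if $X_{w_1}(0),\dots,X_{w_n}(0)$ is a basis of $T_0\Sigma$; its degree is $\deg(I):=\sum_i\deg(w_i)$. The \emph{H\"ormander condition} at $0$ is the existence of a spanning tuple. The \emph{Newton polytope} $P$ is the closed convex hull of the quadrants $\deg(I)+[0,\infty)^2$, with $I$ spanning.
\end{definition}

Our purpose is to prove the following result, which is Theorem 1.10 of \cite{tw}.

\begin{theorem}[Tao--Wright]\label{main}
Assume the H\"ormander condition at $0$. Let $1\le p_1<p_2'\le\infty$, and put
\begin{equation}\label{c-def}
c=(c_1,c_2):=\frac{(p_2,p_1)}{p_1+p_2-p_1p_2}=\frac{(1/p_1,1/p_2)}{1/p_1+1/p_2-1}.
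\end{equation}
If $c$ is an interior point of $P$, then strong type $(p_1,p_2')$ holds. If $c\notin P$, then restricted weak type $(p_1,p_2')$ fails.
\end{theorem}

For example, for convolution with the parabola one has $n=3$ and $P=[2,\infty)^2$, with $(1,2,12)$ spanning. The vertex $(2,2)$ corresponds to the familiar estimate $L^{3/2}\to L^3$.

Before \cite{tw}, Seeger \cite{seeger} had treated curves in the plane, and Christ \cite{ccc} had introduced the method of refinements to handle the moment curve. The proof in \cite{tw} combines that method with central sets of fixed width, a quantitative Frobenius argument, and a theory of two-parameter Carnot--Carath\'eodory balls modelled on \cite{nsw}. Christ \cite{christ} gave a second proof along the same lines, simplified by the use of generic sets and of compactness, and Stovall \cite{stovall1} extended this to the multilinear case. Gressman \cite{gressman1} removed the need for widths when $X_1,X_2$ generate a nilpotent Lie algebra; see also \cite{cdss}. Closest to the present paper is Stovall's work \cite{stovall2} on weighted estimates. There $P$ is identified with a polytope built from Jacobians of iterated flows, by means of Street's theory \cite{street} of multi-parameter balls.

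In the general smooth case these arguments all rest on the geometry of multi-parameter balls, with estimates that are uniform in the centre and the radii. The point of this paper is that such a theory is unnecessary. We rescale only at the point $0$, and only along one curve of radii $(r^{a_1},r^{a_2})$ at a time, with no uniformity in $a_1,a_2$. For this Taylor's theorem suffices. The rescaling produces the counterexamples, and it also produces one non-zero Taylor coefficient of a Jacobian. That coefficient stays non-zero at nearby points, and it is the only geometric input to the positive estimate. Convexity then assembles the polytope.

The individual tools have precedents, and what we contribute is their arrangement. The coordinates of Section \ref{dilation-sec} are the privileged coordinates of control theory \cite{bs,hermes,bellaiche}. Passing from $P$ to Jacobians is the scheme of \cite{stovall2}, and uses Krener's proof of Chow's theorem \cite{krener}. Lemma \ref{poly} is a form of an inequality of Gressman \cite{gressman1}, and we iterate it as in \cite{gressman1,cdss}. Controlling multiplicities by polynomial approximation is also a known device in this subject; see \cite{christ} and the discussion in \cite{cdss}. We prove all of these steps in full. Apart from calculus and basic ODE theory, we quote only B\'ezout's theorem and the Marcinkiewicz interpolation theorem.

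Sections \ref{notation-sec} and \ref{dilation-sec} contain the preliminaries. The negative half of Theorem \ref{main} is proved in Section \ref{necessary-sec}, and the positive half in Sections \ref{reduce-sec}--\ref{conclude-sec}.

\section{Notation}\label{notation-sec}

We write $A\lesssim B$ or $A=O(B)$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on the manifolds, maps and vector fields, and on fixed parameters such as $a,c,\beta,N$. It never depends on the set $\Omega$, the point $x$, or the scales $r,\rho$. The measure of a set $E$ is $|E|$. Near $0$, Riemannian measure is comparable to Lebesgue measure in any fixed chart, and we pass freely between the two.

The flow of a vector field $X$ is $e^{tX}$. Flowing out along $X_j$ from a hypersurface transverse to it gives coordinates $(y,s)\in\R^{n-1}\times\R$ near $0$ in which
\begin{equation}\label{straight}
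X_j=\partial_s,\qquad \pi_j(y,s)=y .
\end{equation}
For a set $E$ and a point $x=(y,s)$ close to $0$ we put
\[
S_j(E,x):=\{t\in\R:(y,s+t)\in E\},
\]
so that $e^{tX_j}x\in E$ for all $t\in S_j(E,x)$.

For a compact set $\Omega$ of positive measure near $0$, and $c\in[0,\infty)^2$, we write
\[
\alpha_j=\alpha_j(\Omega):=\frac{|\Omega|}{|\pi_j(\Omega)|},\qquad \alpha^c:=\alpha_1^{c_1}\alpha_2^{c_2}.
\]
By \eqref{straight} we have $\alpha_j\lesssim1$. Let $Q$ be the set of $c\in[0,\infty)^2$ for which there is a neighbourhood $V$ of $0$ such that
\begin{equation}\label{iso}
\alpha^c\lesssim|\Omega|\quad\text{for all compact }\Omega\subset V\text{ of positive measure.}
\end{equation}
The set $Q$ is convex, as one sees by taking geometric means. Since $\alpha_j\lesssim 1$ it is also \emph{increasing}, by which we mean that $Q+[0,\infty)^2\subset Q$. The polytope $P$ has the same two properties.

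As in \cite{tw}, restricted weak type $(p_1,p_2')$ holds if and only if the point \eqref{c-def} lies in $Q$. Indeed, \eqref{iso} is then a rearrangement of
\[
|\Omega|\lesssim|\pi_1(\Omega)|^{1/p_1}|\pi_2(\Omega)|^{1/p_2}.
\]
This follows from restricted weak type by taking $f_j=\chi_{\pi_j(\Omega)}$ and a cutoff $\eta\ge0$ equal to $1$ near $0$. Conversely, it gives restricted weak type when applied to compact subsets of $V\cap\pi_1^{-1}(E_1)\cap\pi_2^{-1}(E_2)$.

We shall twice use the following form of the separation theorem. If $K\subset[0,\infty)^2$ is non-empty, closed, convex and increasing, and $c\notin K$, then
\begin{equation}\label{separate}
a\cdot c<\inf_{c'\in K}a\cdot c'\quad\text{for some }a\in(0,\infty)^2 .
\end{equation}
To see this, note that any separating vector $a$ has non-negative entries because $K$ is increasing. Increasing these entries slightly does not lower the infimum, and so preserves the strict inequality.

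\section{Weighted dilations}\label{dilation-sec}

In this section we fix $a\in(0,\infty)^2$. The \emph{weight} of a word is $\wt(w):=a\cdot\deg(w)$. Only finitely many words have weight below a given bound, so we may define
\[
\nu=\nu(a):=\min_{I\text{ spanning}}a\cdot\deg(I)=\min_{c\in P}a\cdot c .
\]

\begin{proposition}\label{blowup}
There are coordinates $z=(z_1,\dots,z_n)$ centred at $0$, and positive numbers $m_1,\dots,m_n$ with sum $\nu$, having the following property. Let
\[
\delta_r z:=(r^{m_1}z_1,\dots,r^{m_n}z_n),
\]
and let $X_j^r$ be the pull-back of $r^{a_j}X_j$ by $\delta_r$. As $r\to0$, the fields $X_1^r,X_2^r$ converge in $C^\infty$ on compact subsets of $\R^n$ to fields $\widehat X_1,\widehat X_2$ which satisfy the H\"ormander condition at $0$.
\end{proposition}

\begin{proof}
{\bf Step 1. Choice of coordinates.}
Take a spanning tuple $(w_1,\dots,w_n)$ of total weight $\nu$, and set $Y_i:=X_{w_i}$ and $m_i:=\wt(w_i)$. For every word $w$,
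\begin{equation}\label{span}
X_w(0)\in\operatorname{span}\{Y_i(0):m_i\le\wt(w)\}.
\end{equation}
Indeed, if $Y_i(0)$ occurs in the expansion of $X_w(0)$, then replacing $w_i$ by $w$ gives another spanning tuple, and minimality forces $\wt(w)\ge m_i$.

The map $z\mapsto e^{z_nY_n}\cdots e^{z_1Y_1}(0)$ is a diffeomorphism near $z=0$, and we use it as our coordinate system. Differentiating first in $z_n$, then in $z_{n-1}$, and so on, we find that
\begin{equation}\label{ordered}
\partial_z^\gamma f(0)=Y_1^{\gamma_1}\cdots Y_n^{\gamma_n}f(0)
\end{equation}
for all smooth $f$ and all multi-indices $\gamma$. In particular $Y_i(0)=\partial_{z_i}$.

{\bf Step 2. Reordering products.}
We claim that for any words $v_1,\dots,v_k$, the functional $f\mapsto X_{v_1}\cdots X_{v_k}f(0)$ is a linear combination of the functionals $f\mapsto\partial_z^\gamma f(0)$ with
\[
m\cdot\gamma\le\wt(v_1)+\dots+\wt(v_k).
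\]
We induct on $k$, the case $k=0$ being trivial. By the Jacobi identity, $[X_v,X_{v'}]$ is a constant linear combination of fields $X_w$ with $\deg(w)=\deg(v)+\deg(v')$. Thus exchanging two adjacent factors creates only products with $k-1$ factors and the same total weight, to which the induction hypothesis applies. We may therefore permute the factors at will.

The leftmost factor enters only through its value at $0$. By \eqref{span}, it can be replaced by a linear combination of fields $Y_i$ of no greater weight. We bring each factor in turn to the left and replace it in this way. Finally we sort the resulting factors and apply \eqref{ordered}. This proves the claim.

{\bf Step 3. Passage to the limit.}
Write $X_j=\sum_i h_{ji}\partial_{z_i}$, so that $h_{ji}=X_jz_i$ and
\[
X_j^r(z)=\sum_i r^{a_j-m_i}h_{ji}(\delta_rz)\,\partial_{z_i}.
\]
By \eqref{ordered} and Step 2, the number $\partial_z^\gamma h_{ji}(0)=Y_1^{\gamma_1}\cdots Y_n^{\gamma_n}X_jz_i(0)$ is a linear combination of derivatives $\partial_z^{\gamma'}z_i(0)$ with $m\cdot\gamma'\le m\cdot\gamma+a_j$. The only non-zero derivative of $z_i$ at $0$ has $m\cdot\gamma'=m_i$. Hence the Taylor series of $h_{ji}$ contains only monomials $z^\gamma$ with $m\cdot\gamma\ge m_i-a_j$. By Taylor's theorem, $r^{a_j-m_i}h_{ji}(\delta_rz)$ converges in $C^\infty$ on compact sets to the sum of the terms with $m\cdot\gamma=m_i-a_j$. This defines $\widehat X_j$.

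Pull-backs respect Lie brackets, so the bracket $X^r_{w_i}$ of $X_1^r,X_2^r$ is the pull-back of $r^{m_i}Y_i$. It therefore equals $\partial_{z_i}$ at $0$, for every $r$. Letting $r\to0$ gives $\widehat X_{w_i}(0)=\partial_{z_i}$, which is the H\"ormander condition.
\end{proof}

\section{Necessity of the polytope}\label{necessary-sec}

To prove the negative half of Theorem \ref{main} we must show that $Q\subset P$. Let $c\in[0,\infty)^2$ lie outside $P$. By \eqref{separate} there is $a\in(0,\infty)^2$ with $a\cdot c<\nu(a)$. In the coordinates of Proposition \ref{blowup}, consider for small $r$ the boxes
\[
\Omega:=\delta_r([-1,1]^n),\qquad\Omega^*:=\delta_r([-2,2]^n).
\]
Both have measure $\sim r^\nu$, and they shrink to $0$ with $r$.

The fields $X_j^r$ are bounded on $[-2,2]^n$ uniformly in $r$. So there is $\kappa>0$, independent of $r$, such that $e^{tX_j}\Omega\subset\Omega^*$ whenever $|t|\le\kappa r^{a_j}$. Fubini's theorem in the coordinates \eqref{straight} now gives
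\[
r^{a_j}|\pi_j(\Omega)|\lesssim|\Omega^*|\sim|\Omega|,
\]
that is, $\alpha_j\gtrsim r^{a_j}$. Thus $\alpha^c/|\Omega|\gtrsim r^{a\cdot c-\nu}$, which is unbounded as $r\to0$. Hence $c\notin Q$.

\section{Sufficiency of the interior: preliminary reductions}\label{reduce-sec}

We turn to the positive half. Identify a neighbourhood of $0$ with an open subset of $\R^n$ by some chart. Given $j_1,\dots,j_n\in\{1,2\}$, define for small $x,t\in\R^n$
\[
\Psi_x(t):=e^{t_nX_{j_n}}\cdots e^{t_1X_{j_1}}(x),\qquad J_x(t):=\det D_t\Psi_x(t).
\]
To a multi-index $\beta=(\beta_1,\dots,\beta_n)$ we attach the pair $b=(b_1,b_2)$ given by
\[
b_j:=\sum_{k:\,j_k=j}(\beta_k+1).
\]
Call $b$ a \emph{Jacobian degree} if it arises from a chart, a sequence $j_1,\dots,j_n$ and a multi-index $\beta$ for which $\partial_t^\beta J_0(0)\ne0$. The proof splits into two independent statements.

\begin{proposition}\label{geometric}
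For each $a\in(0,\infty)^2$ there is a Jacobian degree $b$ with $a\cdot b\le\nu(a)$.
\end{proposition}

\begin{proposition}\label{analytic}
If $b$ is a Jacobian degree, then $(1+\eps)b\in Q$ for every $\eps>0$.
\end{proposition}

Let us deduce the theorem. The two propositions show that $Q$ is non-empty, and that $\inf_{c'\in Q}a\cdot c'\le\nu(a)$ for all $a\in(0,\infty)^2$. No point of $P$ can therefore be separated from $\overline Q$ as in \eqref{separate}, and so $P\subset\overline Q$. If $c$ is interior to $P$, then $c-(\eps,\eps)\in\overline Q$ for some $\eps>0$. Since $Q$ is increasing, $c\in Q$. Thus restricted weak type holds throughout the interior of $P$.

Since $n\ge2$, a spanning tuple must use both letters, so $P\subset[1,\infty)^2$. If the point \eqref{c-def} is interior to $P$, it follows that $1/p_j=c_j/(c_1+c_2-1)<1$, and hence $1<p_1<p_2'<\infty$. By continuity of \eqref{c-def}, restricted weak type holds for the two pairs of exponents whose reciprocals are $(1/p_1,1/p_2')\pm(\eps,\eps)$, if $\eps$ is small. The Marcinkiewicz theorem \cite[Chapter V, Theorem 3.15]{sw} then shows that $R$ maps $L^{p_1}$ into the Lorentz space $L^{p_2',p_1}$, which is contained in $L^{p_2'}$. This is strong type $(p_1,p_2')$.

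It remains to prove the two propositions. The first follows quickly from Section \ref{dilation-sec}.

\begin{proof}[Proof of Proposition \ref{geometric}]
We use the chart and the fields $\widehat X_j$ of Proposition \ref{blowup}. Let $U$ be a small ball about $0$, at each point of which the brackets $\widehat X_w$ span $\R^n$. Choose $\tau>0$ so that all the maps
\[
\widehat\Psi_k(t):=e^{t_k\widehat X_{j_k}}\cdots e^{t_1\widehat X_{j_1}}(0),\qquad 0\le k\le n,
\]
are defined on $\{t\in\R^k:|t|<\tau\}$ and take values in $U$.

Following Krener \cite{krener}, we choose $j_1,j_2,\dots$ in turn so that $\widehat\Psi_k$ has rank $k$ at some point of this ball. For $k=0$ there is nothing to do. If this has been achieved for some $k<n$, then $\widehat\Psi_k$ embeds a small open subset of the ball as a $k$-dimensional submanifold of $U$. The fields $\widehat X_1,\widehat X_2$ cannot both be everywhere tangent to this submanifold, for then all their brackets would be too. So one of them, which we call $\widehat X_{j_{k+1}}$, fails to be tangent at some point $\widehat\Psi_k(t')$. Then $\widehat\Psi_{k+1}$ has rank $k+1$ at $(t',0)$.

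We arrive at $j_1,\dots,j_n$ and a point $t$ with $\det D\widehat\Psi_n(t)\neq0$. The same composition of flows, formed with $X_j^r$ in place of $\widehat X_j$, is the map
\[
t\mapsto\delta_r^{-1}\Psi_0(r^{a_{j_1}}t_1,\dots,r^{a_{j_n}}t_n).
\]
By continuous dependence of flows on their vector fields, it converges to $\widehat\Psi_n$ in $C^1$ near our point $t$. Taking Jacobians, we see that
\[
r^{a_{j_1}+\dots+a_{j_n}-\nu}\,J_0(r^{a_{j_1}}t_1,\dots,r^{a_{j_n}}t_n)
\]
has a non-zero limit as $r\to0$. Now expand $J_0$ to high order by Taylor's theorem. The remainder contributes $o(1)$, and the term with multi-index $\beta$ contributes $r^{a\cdot b-\nu}\,\partial_t^\beta J_0(0)\,t^\beta/\beta!$. Hence $\partial_t^\beta J_0(0)\ne0$ for some $\beta$ with $a\cdot b\le\nu$.
\end{proof}

For Proposition \ref{analytic}, fix a chart, $j_1,\dots,j_n$ and $\beta$ with $\partial_t^\beta J_0(0)\ne0$. By continuity there is a small neighbourhood $V$ of $0$, with $|V|\le1$, such that
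\begin{equation}\label{coefficient}
|\partial_t^\beta J_x(0)|\gtrsim1\quad\text{for all }x\in V.
\end{equation}
It suffices to show that for each integer $N>|\beta|$ and each $0<\rho\le1$,
\begin{equation}\label{local}
\alpha^b\lesssim|\Omega|+\rho^N
\end{equation}
whenever $\Omega\subset V$ is compact, of positive measure, and of diameter at most $\rho$.

Indeed, let $\Omega\subset V$ be any compact set of positive measure, and put $\rho:=|\Omega|^{1/N}$. Covering $V$ by $O(\rho^{-n})$ closed cubes of diameter $\rho$, we find a compact $\Omega'\subset\Omega$ of diameter at most $\rho$ with $|\Omega'|\gtrsim\rho^n|\Omega|$. Then $\alpha_j(\Omega')\gtrsim\rho^n\alpha_j(\Omega)$, so \eqref{local} for $\Omega'$ gives
\[
\alpha(\Omega)^b\lesssim\rho^{-n(b_1+b_2)}|\Omega|=|\Omega|^{1-n(b_1+b_2)/N}.
\]
For $N$ large the right-hand side is at most $|\Omega|^{1/(1+\eps)}$, and so $(1+\eps)b\in Q$.

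We prove \eqref{local} by finding $x$ and a set $T$ of times with $\Psi_x(T)\subset\Omega$, and then estimating $\int_T|J_x|$ from both sides. The lower bound needs a one-dimensional lemma.

\section{An interlude on polynomials}\label{poly-sec}

The following lemma is a variant of \cite[Theorem 1]{gressman1}. The use of an extremal basis and Chebyshev's inequality in its proof is borrowed from \cite{gressman2}.

\begin{lemma}\label{poly}
For each $d\ge1$ there is a constant $C_d$ with the following property. Let $S\subset\R$ be a bounded Borel set of positive measure, and let $S'$ be the set of $s\in S$ such that
\[
|S|^{k+1}|f^{(k)}(s)|\le C_d\int_S|f|
\]
for all polynomials $f$ of degree at most $d$ and all $0\le k\le d$. Then $|S'|\ge|S|/2$.
\end{lemma}

\begin{proof}
By scaling we may assume $|S|=1$. Give the polynomials of degree at most $d$ the norm $\|f\|:=\int_S|f|$. Choose $f_0,\dots,f_d$ in the unit ball so that the determinant of their coefficients is maximal in absolute value. By Cramer's rule, every $f$ can be written as $\sum_iu_if_i$ with $|u_i|\le\|f\|$. So it is enough to bound the derivatives of the $f_i$ on half of $S$.

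Let $A:=2(d+1)(1+2d^2)$. By Chebyshev's inequality,
\[
|\{s\in S:|f_i(s)|>A\}|\le 1/A.
\]
For $1\le k\le d$, the line splits into at most $d$ intervals on which $f_i^{(k-1)}$ is monotone. The integral of $|f_i^{(k)}|$ over $\{|f_i^{(k-1)}|\le A^k\}$ is therefore at most $2dA^k$, whence
\[
|\{s:|f_i^{(k-1)}(s)|\le A^k,\ |f_i^{(k)}(s)|>A^{k+1}\}|\le 2d/A .
\]
All these exceptional sets together have measure at most $(d+1)(1+2d^2)/A=1/2$. At every other point of $S$, induction on $k$ gives $|f_i^{(k)}(s)|\le A^{k+1}$ for all $i$ and $k$. The lemma follows with $C_d:=(d+1)A^{d+1}$.
\end{proof}

\section{The main estimate}\label{main-sec}

We now prove \eqref{local}. Since $\alpha_j\lesssim1$, we may assume that $\rho$ is smaller than any given constant.

We first construct Borel sets $\Omega=\Omega_n\supset\Omega_{n-1}\supset\dots\supset\Omega_0$, each of measure $\gtrsim|\Omega|$, such that
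\begin{equation}\label{fibre}
\int_{S_{j_k}(\Omega_k,x)}|f(t)|\,dt\gtrsim\alpha_{j_k}^{\beta_k+1}|f^{(\beta_k)}(0)|
\end{equation}
for all $1\le k\le n$, all $x\in\Omega_{k-1}$, and all polynomials $f$ of degree at most $N$. Here $\alpha_j$ always refers to the original set $\Omega$.

Suppose that $\Omega_k$ is given. Work in the coordinates \eqref{straight} with $j=j_k$, and consider the slices $S^y:=\{s:(y,s)\in\Omega_k\}$. The slices of length less than $\kappa\alpha_j$ account for measure $O(\kappa\alpha_j|\pi_j(\Omega)|)=O(\kappa|\Omega|)$. This is at most half the measure of $\Omega_k$ if $\kappa$ is a small enough constant. We discard these slices, and replace each remaining $S^y$ by the subset $(S^y)'$ from Lemma \ref{poly} with $d=N$.

The resulting set $\Omega_{k-1}$ has measure $\gtrsim|\Omega|$. It is Borel, because the condition in Lemma \ref{poly} need only be tested on polynomials with rational coefficients. For $x=(y,s)\in\Omega_{k-1}$ we have $S_j(\Omega_k,x)=S^y-s$, so \eqref{fibre} follows by applying that condition to $f(\cdot-s)$.

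Now fix a point $x\in\Omega_0$. For $t\in\R^k$, let $(t,0)$ denote the point of $\R^n$ obtained by appending zeros. Define Borel sets $T_k\subset\R^k$ by $T_0:=\R^0$ and
\[
T_k:=\{(t,t_k):t\in T_{k-1},\ t_k\in S_{j_k}(\Omega_k,\Psi_x(t,0))\}.
\]
By induction, $\Psi_x(t,0)\in\Omega_k$ for all $t\in T_k$. In particular, $T:=T_n$ satisfies $\Psi_x(T)\subset\Omega$. Each $t_k$ is the difference of the $s$-coordinates of two points of $\Omega$, so $|t|\lesssim\rho$ on $T$.

Let $G$ be the Taylor polynomial of degree $N$ of $J_x$ at $t=0$, and for $t\in\R^k$ put
\[
G_k(t):=\big(\partial_{t_{k+1}}^{\beta_{k+1}}\cdots\partial_{t_n}^{\beta_n}G\big)(t,0).
\]
Thus $G_n=G$ and $G_0=\partial_t^\beta J_x(0)$. For $t\in T_{k-1}$, apply \eqref{fibre} at the point $\Psi_x(t,0)\in\Omega_{k-1}$ to the polynomial $G_k(t,\cdot)$. Integrating in $t$ gives
\[
\int_{T_k}|G_k|\gtrsim\alpha_{j_k}^{\beta_k+1}\int_{T_{k-1}}|G_{k-1}|,
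\]
where the integral over $T_0$ means $|G_0|$. We chain these $n$ inequalities and use \eqref{coefficient} to get $\int_T|G|\gtrsim\alpha^b$. Since $G=J_x+O(\rho^N)$ on $T$, we conclude that
\[
\alpha^b\lesssim\int_T|J_x|+\rho^N .
\]
To finish the proof of \eqref{local} it remains to show that
\begin{equation}\label{upper}
\int_T|J_x|\lesssim|\Omega|+\rho^N .
\end{equation}

\section{Conclusion of the proof}\label{conclude-sec}

The maps $\Psi_x$ with $x\in V$ are smooth on a fixed ball about the origin, with derivatives bounded uniformly in $x$. So \eqref{upper} follows from the next lemma, applied with a constant multiple of $\rho$. We use B\'ezout's theorem in this form \cite[\S11.5]{bcr}: if $F:\R^n\to\R^n$ is a polynomial map of degree at most $d$, then for each $y$ the equation $F(t)=y$ has at most $d^n$ solutions at which $DF$ is invertible.

\begin{lemma}\label{multiplicity}
Let $N\ge1$, and let $\Psi$ be a smooth map from $\{t\in\R^n:|t|\le2\rho\}$ to $\R^n$ whose derivatives of order at most $4N+1$ are $O(1)$. Let $T\subset\{|t|\le\rho\}$ be a Borel set with $\Psi(T)\subset\Omega$. If $\rho$ is sufficiently small, then
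\[
\int_T|\det D\Psi|\lesssim|\Omega|+\rho^N.
\]
\end{lemma}

\begin{proof}
Put $\mu:=\rho^N$ and $T':=\{t\in T:|\det D\Psi(t)|\ge\mu\}$. The integral over $T\setminus T'$ is $O(\mu)$. By the area formula, the integral over $T'$ equals
\[
\int_\Omega\#\{u\in T':\Psi(u)=y\}\,dy .
\]
We show that the integrand is at most $(4N)^n$.

Let $F$ be the Taylor polynomial of degree $4N$ of $\Psi$ at $0$, so that
\[
|\Psi-F|+|D\Psi-DF|\lesssim\mu^4\quad\text{on }\{|t|\le2\rho\}.
\]
Suppose that $u\in T'$ and $\Psi(u)=y$. The matrix $L:=D\Psi(u)$ satisfies $\|L^{-1}\|\lesssim1/\mu$. Let $H$ be either $\Psi$ or $F$, and consider the map
\[
\Gamma(t):=t-L^{-1}(H(t)-y)\quad\text{on the ball }B:=\{|t-u|\le\mu^2\}.
\]
We have $D\Gamma=L^{-1}(L-DH)=O(\mu)$ on $B$, and $\Gamma(u)=u+O(\mu^3)$. For small $\rho$, therefore, $\Gamma$ is a contraction which maps $B$ into the concentric ball of half the radius. So $H(t)=y$ has exactly one solution in $B$. This solution is within $\mu^2/2$ of $u$, and $DH=L(\mathrm{Id}-D\Gamma)$ is invertible there.

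Taking $H=\Psi$, we see that distinct preimages $u\in T'$ of $y$ are more than $\mu^2$ apart. Taking $H=F$, we see that they give rise to distinct solutions of $F(t)=y$ at which $DF$ is invertible. By B\'ezout's theorem there are at most $(4N)^n$ of them.
\end{proof}

This establishes \eqref{upper}, hence \eqref{local} and Proposition \ref{analytic}. The proof of Theorem \ref{main} is complete.

\section{Remarks}

\begin{itemize}
\item We have shown that $\overline Q=P$, so every Jacobian degree lies in $P$. Conversely, every vertex of $P$ is a Jacobian degree: apply Proposition \ref{geometric} with an $a$ for which that vertex is the only minimizer of $a\cdot c$ on $P$. This recovers the qualitative part of \cite[Proposition 2.3]{stovall2} in the present setting.

\item The $\eps$ in Proposition \ref{analytic} is lost at a single step, the passage to a subset of diameter $\rho$. That step serves only to replace smooth functions by polynomials. Like Theorem \ref{main} itself, our argument makes no assertion on the boundary of $P$. For endpoint results under nilpotency hypotheses, see \cite{gressman1,cdss}.

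\item The proof that $\overline Q=P$ never uses the fact that there are only two projections. With more letters in the alphabet, it gives the same conclusion for any finite number of submersions with one-dimensional fibres, which is the setting of \cite{stovall1}.
\end{itemize}

\end{document}
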